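\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\def\phi{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Domination of Monotone Vector Fields by Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every bounded monotone vector field on $\R^n$ is a summand of a cyclically monotone one. If $T$ is maximal monotone with values in a compact convex set $K$, then $T+S=\partial g$, where $S$ is monotone and $g$ is a convex function whose subgradients lie in $nK$. The factor $n$ is optimal. On a closed Riemannian manifold, every $c$-monotone map is likewise dominated by the $c$-subdifferential of a $c$-convex function. It follows that monotone maps have exactly the same exceptional sets as gradients, and we characterize the measures from which every $c$-monotone plan is induced by a map. We also settle a question left open by the work of Zaj\'{\i}\v{c}ek and Vesel\'y. The multiplicity set of every monotone operator on a separable Banach space can be covered by countably many difference-convex hypersurfaces if and only if the space is finite dimensional.
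\end{abstract}

\tableofcontents

\section{Introduction and main results}

Monotone vector fields need not have a potential, yet they behave in many ways like gradients of convex functions. Ghoussoub and Moameni \cite{GM} carried this analogy over to manifolds, with a coupling $c(x,y)$ in place of the scalar product. For differentiable couplings that satisfy the twist condition and an integrability hypothesis, they showed that $c$-monotone maps are single-valued almost everywhere. They also represented such maps by partial gradients of Hamiltonians.

In their theory, as in the linear one, each property of gradients has to be proved again for monotone fields, and the conclusion is sometimes weaker. This paper gives a direct comparison between the two classes: in finite dimensions, every monotone field is dominated by a gradient.

A set-valued map $T$ from a Banach space $E$ to $E^*$ is {\it monotone} if $\langle p-p',x-x'\rangle\ge0$ whenever $p\in Tx$ and $p'\in Tx'$. More generally, given a coupling $c:X\times Y\to\R$, a map $T:X\to2^Y$ is {\it $c$-monotone} if
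\[
\delta(x,y;x',y'):=c(x,y)+c(x',y')-c(x,y')-c(x',y)\ge0
\quad\hbox{for } y\in Tx,\ y'\in Tx'.
\]
The {\it multiplicity set} of $T$ consists of the points $x$ where $Tx$ has more than one element. The {\it $c$-subdifferential} $\partial_c\phi(x)$ of $\phi:X\to\R$ is the set of $y$ for which $\phi-c(\cdot,y)$ is minimal at $x$. A function is {\it $c$-convex} if it is a supremum of functions of the form $c(\cdot,y)+{\rm const}$.

A {\it DC surface of codimension $k$} in $E$ is a graph over a closed subspace of codimension $k$, whose $k$ components are differences of Lipschitz convex functions. When $k=1$ we call it a {\it DC hypersurface}. On a manifold, these notions are understood in charts.

Here is what is known about single-valuedness for the two classes of fields.\\

\noindent{\bf A. Cyclically monotone maps:}
\begin{enumerate}
\item {\it Exceptional sets} (Zaj\'{\i}\v{c}ek \cite{Z2}; see also Alberti \cite{Al}): A subset of a separable Banach space lies in the multiplicity set of $\partial g$, for some continuous convex $g$, if and only if it is covered by countably many DC hypersurfaces. In $\R^n$, the same holds for the sets $\{\dim\partial g\ge k\}$ and DC surfaces of codimension $k$.
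\item {\it Transport maps} (Brenier \cite{Br}, McCann \cite{M2}, Gigli \cite{Gi}): Let $c=-d^2/2$ on a closed Riemannian manifold. All optimal plans with first marginal $\mu$ are induced by maps if and only if $\mu$ vanishes on DC hypersurfaces.
\end{enumerate}

\noindent{\bf B. Monotone maps:}
\begin{enumerate}
\item {\it Exceptional sets} (Zaj\'{\i}\v{c}ek \cite{Z1}, Vesel\'y \cite{Ve}, Alberti--Ambrosio \cite{AA}): The multiplicity set of a monotone operator on a separable Banach space is covered by countably many Lipschitz hypersurfaces. Vesel\'y obtained in addition a second order bound along lines, which yields DC curves in the plane.
\item {\it Transport maps} (Champion--De Pascale \cite{CD}, Ghoussoub--Moameni \cite{GM}, Guti\'errez--Montanari \cite{GuM}): For various classes of twisted couplings, $c$-monotone maps are single-valued almost everywhere, and $c$-monotone plans with an absolutely continuous first marginal are induced by maps.
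\end{enumerate}

Whether DC hypersurfaces suffice in B-1 was left open by this work, and we know of no later answer, even in $\R^3$. The proof of A-1 uses the potential in an essential way. Asplund's decomposition \cite{As} extracts a maximal gradient part from a monotone operator, but gives no control of the remainder. What is needed is a gradient lying {\it above} the operator.

Our main result provides one. Recall that a monotone operator on $\R^n$ with range in a compact convex set $K$ has a maximal monotone extension with domain $\R^n$ and range in $K$ \cite{DF}.

\begin{theorem}\label{main}
Let $T$ be a maximal monotone operator on $\R^n$ with range in a compact convex set $K$.
\begin{enumerate}
\item There exist a convex function $g:\R^n\to\R$ and a maximal monotone operator $S$ with domain $\R^n$ such that
\[
T+S=\partial g\qquad\hbox{and}\qquad \partial g(\R^n)\subset nK.
\]
\item There exists a convex function $h$ with $\partial h(\R^n)\subset3nK$ such that, in the sense of distributions,
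\[
\pm2\langle DT\,\xi,\eta\rangle\le\langle D^2h\,\xi,\xi\rangle+\langle D^2h\,\eta,\eta\rangle
\qquad\hbox{for all }\xi,\eta\in\R^n .
\]
\item When $K$ is the Euclidean unit ball, the factor $n$ in 1) cannot be replaced by any smaller number.
\end{enumerate}
\end{theorem}

By 1), each set $Tx$ has a translate inside $\partial g(x)$. By 2), a single Hessian controls the whole derivative of $T$, including its rotational part. Assertions 1) and 2) are proved in Sections 2 and 3, and assertion 3) in Section 5.

In Section 4, we deduce the metric version, which requires no curvature assumption.

\begin{theorem}\label{metric}
Let $X$ be a closed Riemannian manifold and $c=-d^2/2$. There is a constant $\lambda=\lambda(X)$ such that, for every $c$-monotone map $T:X\to2^X$, some $c$-convex function $\phi$ has the following properties.
\begin{enumerate}
\item If $y\in Tx$ and $y'\in Tx'$, there are $z\in\partial_c\phi(x)$ and $z'\in\partial_c\phi(x')$ with
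\[
\delta(x,y;x',y')\le\lambda\,\delta(x,z;x',z').
\]
\item For every $x$, the set $\{w\in T_xX;\ \exp_xw\in Tx,\ |w|=d(x,\exp_xw)\}$ has a translate inside $\lambda\,\partial\phi(x)$. Here $\partial\phi$ is the ordinary subdifferential of the semiconvex function $\phi$.
\end{enumerate}
\end{theorem}

For the exceptional sets, we can treat general couplings. Let $X$ be a second countable smooth manifold and $Y$ a set. We say that $c$ is {\it twisted and semiconvex} if the following hold.
\begin{itemize}
\item $Y$ is an increasing union of sets $Y_j$ such that, for each $j$, the functions $c(\cdot,y)$, $y\in Y_j$, are locally Lipschitz and locally semiconvex with common constants.
\item There is a choice of subgradients $p(x,y)\in\partial_xc(x,y)$ such that $y\mapsto p(x,y)$ is injective for every $x$.
\end{itemize}
Examples are the scalar product on $\R^n$ and every twisted $C^2$ coupling between manifolds. Another is $-d^2/2$ on a complete Riemannian manifold, where $p(x,y)$ is the initial velocity of a minimizing geodesic from $x$ to $y$.

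\begin{corollary}\label{sets}
Let $c$ be twisted and semiconvex, and let $T$ be $c$-monotone. For each $k\ge1$, the set of $x$ such that $p(x,Tx)$ has affine dimension at least $k$ is covered by countably many DC surfaces of codimension $k$. In particular, the multiplicity set of $T$ is covered by countably many DC hypersurfaces.
\end{corollary}

In view of A-1, this cannot be improved. The next statement gives the sharp form, for the Riemannian coupling, of Corollaries 1.3 and 1.4 of \cite{GM}. Following that paper, we call $H:X\times X\to\R$ {\it sub-antisymmetric} if $H(x,x)=0$ and $H(x,z)+H(z,x)\le0$. We write $\partial_2^cH$ for its $c$-subdifferential in the second variable.

\begin{corollary}\label{plans}
Let $X$ be a closed Riemannian manifold and $c=-d^2/2$.
\begin{enumerate}
\item For a Borel probability $\mu$ on $X$, the following are equivalent:
\begin{enumerate}
\item every plan with first marginal $\mu$ that is concentrated on a $c$-monotone set is induced by a map;
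\item every optimal plan with first marginal $\mu$ is induced by a map;
\item $\mu$ vanishes on DC hypersurfaces.
\end{enumerate}
\item Let $H$ be sub-antisymmetric and $c$-convex in the second variable. For all $x$ outside countably many DC hypersurfaces, $\nabla_2H(x,x)$ exists and
\[
\partial^c_2H(x,x)=\{\exp_x\nabla_2H(x,x)\}.
\]
\end{enumerate}
\end{corollary}

In Section 6, we use the growth of the optimal factor with the dimension to complete the answer to the question raised above.

\begin{theorem}\label{banach}
For a separable Banach space $E$, the following are equivalent:
\begin{enumerate}
\item $E$ is finite dimensional.
\item The multiplicity set of every monotone operator on $E$ is covered by countably many DC hypersurfaces.
\end{enumerate}
If $E$ is infinite dimensional, then 2) fails for an operator with domain $E$ and bounded range.
\end{theorem}

The proof of Theorem \ref{main} adapts a method from K\"ahler geometry. There, Lamari's duality \cite{La} is combined with a Monge--Amp\`ere equation whose right-hand side is built from the dual variable. The method is due to Chiose \cite{Ch}, Xiao \cite{Xi} and Popovici \cite{Po}, and our use of the Cauchy--Schwarz inequality is Popovici's. Lehmann and Xiao \cite{LX} applied it to convex bodies, and Serre \cite{Se} used optimal transport in a related way for positive tensors.

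The point here is that the form to be dominated does not have to be a Hessian. Monotonicity alone supplies the required volume bound, as in McCann's proof of the Brunn--Minkowski inequality \cite{M1}. The construction of $g$ is not explicit, and we make no claim that the constants $3n$ and $\lambda(X)$ are optimal.

\section{A transport inequality for monotone vector fields}

For a vector field $v$ on $\R^n$, set
\[
e(v)=\tfrac12(Dv+Dv^T),\qquad a(v)=\tfrac12(Dv-Dv^T).
\]
A smooth field is monotone if and only if $e(v)\ge0$. Inequalities between matrices refer to Hermitian forms. We shall treat two cases at the same time:
\begin{equation}\label{cases}
(M,\kappa)=(e(v),n)\qquad\hbox{or}\qquad(M,\kappa)=(i\,a(v),2n).
\end{equation}
In both cases $M$ is a field of Hermitian matrices.

We use the following results of Brenier \cite{Br} and McCann \cite{M1}. Let $\rho\ge0$ be integrable and compactly supported, with mass $m>0$. Let $K$ be a compact convex set with nonempty interior. Then there is a convex $g:\R^n\to\R$, with $\partial g(\R^n)\subset K$, whose gradient pushes $\rho\,dx/m$ to the uniform probability on $K$. At $\rho\,dx$-almost every point, $g$ has an Alexandrov Hessian $G>0$, and
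\begin{equation}\label{MA}
\det G=|K|\,\rho/m .
\end{equation}

\begin{proposition}\label{key}
Let $K$ be a compact convex set with nonempty interior, let $v:\R^n\to K$ be smooth and monotone, and let $(M,\kappa)$ be as in (\ref{cases}). For every continuous compactly supported field $\sigma\ge0$ of Hermitian matrices, there is a convex function $g$ with $\partial g(\R^n)\subset K$ such that
\[
\int\tr(\sigma M)\,dx\le\kappa\int\tr(\sigma\,D^2g).
\]
\end{proposition}
\textbf{Proof.} Set $\rho=(\tr\sigma M)^+$ and $m=\int\rho$. If $m=0$, take $g$ linear. Otherwise take $g$ as above, and let $\Omega\subset\{\rho>0\}$ be a Borel set of full $\rho\,dx$-measure on which $G>0$ exists and (\ref{MA}) holds.

For $t>0$, the map $\nabla g+tv$ sends $\Omega$ into $K+tK=(1+t)K$. It is injective on $\Omega$. Indeed, if it took the same value at $x\ne x'$, the monotonicity of both terms would give $\langle\nabla g(x)-\nabla g(x'),x-x'\rangle=0$. Then $g$ would be affine on $[x,x']$, contradicting $G(x)>0$.

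The set $\Omega$ is a countable union of measurable sets on which this map is Lipschitz, so the area formula gives
\[
\int_\Omega\det(G+tDv)\,dx\le(1+t)^n|K|.
\]
Put $P=G^{-1/2}e(v)G^{-1/2}\ge0$ and $A=G^{-1/2}a(v)G^{-1/2}$, which is skew. By (\ref{MA}),
\begin{equation}\label{vol}
\frac1m\int_\Omega\det(I+tP+tA)\,\rho\,dx\le(1+t)^n .
\end{equation}

We have the two inequalities
\begin{equation}\label{dets}
\det(I+tP+tA)\ge\det(I+tP),\qquad\det(I+tP+tA)\ge\det(I+tA).
\end{equation}
For the first, multiply on both sides by $(I+tP)^{-1/2}$ and use that $\det(I+A')\ge1$ for every real skew matrix $A'$. For the second, note that $s\mapsto\det(I+sP+tA)$ has logarithmic derivative $\tr\big((I+sP+tA)^{-1}P\big)$. This is nonnegative for $s\ge0$, because the inverse matrix has a positive definite symmetric part.

Let $\theta\ge0$ be the largest eigenvalue of $G^{-1/2}MG^{-1/2}$. We claim that
\begin{equation}\label{theta}
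\int_\Omega\theta\rho\,dx\le\kappa m .
\end{equation}
If $M=e(v)$, then $\det(I+tP)\ge1+t\theta$. By (\ref{vol}) and (\ref{dets}), $\frac1m\int\theta\rho\le\big((1+t)^n-1\big)/t$, and we let $t\to0$.

If $M=i\,a(v)$, then $\det(I+tA)\ge1+t^2\theta^2$. The choice $t=1/n$ gives $\frac1m\int\theta^2\rho\le2n^2$, and (\ref{theta}) follows from Jensen's inequality.

Finally, $M\le\theta G$ and $\sigma\ge0$ imply $\rho\le\theta\tr(\sigma G)$ on $\Omega$. Therefore
\[
m\le\int_\Omega(\theta\rho)^{1/2}(\tr\sigma G)^{1/2}dx
\le(\kappa m)^{1/2}\Big(\int_\Omega\tr(\sigma G)\,dx\Big)^{1/2}.
\]
Since $G\,dx\le D^2g$ as measures, we obtain $\int\tr(\sigma M)\le m\le\kappa\int\tr(\sigma D^2g)$. \hfill$\square$

\section{Monotone operators as summands of subdifferentials}

We now prove assertions 1) and 2) of Theorem \ref{main}. The first step turns Proposition \ref{key} into a pointwise inequality by duality. We denote convolution with a standard even mollifier by a subscript $\varepsilon$.

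\begin{lemma}\label{dual}
Let $K,v,M,\kappa$ be as in Proposition \ref{key}, with $0$ in the interior of $K$. For every closed ball $Q$ and every $\lambda>\kappa$, there is a smooth convex $g$ on $\R^n$ with $\nabla g(\R^n)\subset\lambda K$ and $D^2g>M$ on $Q$.
\end{lemma}
\textbf{Proof.} Let $\mathcal G$ be the convex set of smooth convex functions on $\R^n$ with gradient in $K$. In the real Banach space of continuous Hermitian matrix fields on $Q$, the positive definite fields form an open convex cone $\mathcal P$.

Suppose that $\mathcal P$ does not meet $\{\lambda D^2g-M;\ g\in\mathcal G\}$. By the Hahn--Banach and Riesz theorems, there is a nonzero Hermitian matrix-valued measure $\sigma\ge0$ on $Q$ such that
\begin{equation}\label{sep}
\lambda N\le\int\tr(M\,d\sigma),\qquad\hbox{where}\quad N:=\sup_{g\in\mathcal G}\int\tr(D^2g\,d\sigma).
\end{equation}
In particular $N$ is finite. It is also positive, since a small multiple of $\sqrt{1+|x|^2}$ belongs to $\mathcal G$.

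Apply Proposition \ref{key} to $\sigma_\varepsilon$. It provides a convex $g$ with $g_\varepsilon\in\mathcal G$ and
\[
\int\tr(\sigma_\varepsilon M)\,dx\le\kappa\int\tr(\sigma_\varepsilon D^2g)=\kappa\int\tr(D^2g_\varepsilon\,d\sigma)\le\kappa N.
\]
Letting $\varepsilon\to0$ gives $\int\tr(M\,d\sigma)\le\kappa N$, which contradicts (\ref{sep}). \hfill$\square$\\

We shall use the following standard facts about maximal monotone operators on $\R^n$ \cite{AA,Ro}. One with a dense domain is defined everywhere, and so is one with a bounded range. An everywhere defined one is locally bounded, is single-valued almost everywhere, and is determined by its values on a dense set. The sum of two everywhere defined ones is maximal monotone.

\begin{lemma}\label{sum}
Let $T$ be maximal monotone with domain $\R^n$, and let $g:\R^n\to\R$ be convex. Then $D^2g\ge e(T)$ in the sense of distributions if and only if $\partial g=T+S$ for some maximal monotone $S$ with domain $\R^n$.
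\end{lemma}
\textbf{Proof.} If $S$ exists, then $D^2g-e(T)=e(S)\ge0$.

Conversely, the locally bounded field $w=\nabla g-T$ is defined almost everywhere and satisfies $e(w)\ge0$. Its mollifications are monotone and converge to it almost everywhere. Hence $w$ is monotone on a set of full measure. Let $S$ be a maximal monotone extension of this restriction. Then $T+S$ and $\partial g$ are maximal monotone and agree almost everywhere, so they are equal. \hfill$\square$\\

\noindent\textbf{Proof of 1) and 2) in Theorem \ref{main}.} Subtracting a constant from $T$, and adding the corresponding linear functions to $g$ and $h$, we may assume that $0\in K$. The fields $v_j=T_{1/j}$ are smooth and monotone, with values in $K$.

Apply Lemma \ref{dual} to $v_j$, with $K$ replaced by its closed $1/j$-neighbourhood, $Q=\{|x|\le j\}$ and $\lambda=\kappa+1/j$. Normalize the resulting convex functions to vanish at $0$. They are equi-Lipschitz, so a subsequence converges locally uniformly. The two cases in (\ref{cases}) thus produce convex functions $g$ and $\tilde g$ with
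\[
\partial g(\R^n)\subset nK,\quad D^2g\ge e(T),\qquad
\partial\tilde g(\R^n)\subset2nK,\quad D^2\tilde g\ge i\,a(T).
\]
Assertion 1) now follows from Lemma \ref{sum}.

Testing the last inequality on the vectors $\xi\pm i\eta$ gives
\[
\pm2\langle a(T)\xi,\eta\rangle\le\langle D^2\tilde g\,\xi,\xi\rangle+\langle D^2\tilde g\,\eta,\eta\rangle .
\]
Since $0\le e(T)\le D^2g$, the same holds with $e(T)$ and $g$ in place of $a(T)$ and $\tilde g$. Assertion 2) follows with $h=g+\tilde g$. \hfill$\square$\\

The qualitative statement does not require a bounded range.

\begin{corollary}
Let $T$ be a maximal monotone operator with domain $\R^n$. Then $T+S=\partial g$ for some convex $g:\R^n\to\R$ and some maximal monotone $S$.
\end{corollary}
\textbf{Proof.} Let $(\chi_k)$ be a locally finite smooth partition of unity with compact supports. Restrict $T$ to an open ball containing the support of $\chi_k$, extend this restriction to a maximal monotone operator with bounded range, and let $g_k$ be given by Theorem \ref{main}. Then $\Phi=\sum\chi_kg_k$ satisfies $D^2\Phi\ge e(T)-C(x)I$, with $C$ locally bounded. Choose a smooth, convex and increasing $\psi$ with $2\psi'(|x|^2)\ge C(x)$, and apply Lemma \ref{sum} to $g=\Phi+\psi(|x|^2)$. \hfill$\square$\\

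Domination also gives an estimate along martingales that involves neither their ellipticity nor the derivatives of the field.

\begin{corollary}
Let $v:\R^n\to\R^n$ be $C^1$ and monotone, with $|v|\le1$. For every bounded continuous martingale $Z$ in $\R^n$,
\[
0\le\mathbb E\int_0^t\tr\big(Dv(Z_s)\,d[Z]_s\big)\le2n\,\mathbb E|Z_t-Z_0|.
\]
\end{corollary}
\textbf{Proof.} Theorem \ref{main} gives an $n$-Lipschitz convex $g$ with $D^2g_\varepsilon\ge e(v_\varepsilon)\ge0$. Apply It\^o's formula to $g_\varepsilon(Z)$ and let $\varepsilon\to0$. \hfill$\square$

\section{$c$-monotone maps and their exceptional sets}

The passage to general couplings rests on one observation. Suppose that, on a coordinate ball, the functions $c(\cdot,y)+C|\cdot|^2$ are convex for all the points $y$ under consideration. If $p\in\partial_xc(x,y)$ and $p'\in\partial_xc(x',y')$, then adding the two subgradient inequalities gives
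\begin{equation}\label{chart}
\delta(x,y;x',y')\le\big\langle(p+2Cx)-(p'+2Cx'),\,x-x'\big\rangle .
\end{equation}
Hence, if $T$ is $c$-monotone, the operator
\begin{equation}\label{lift}
x\mapsto\{p+2Cx;\ p\in\partial_xc(x,y),\ y\in Tx\}
\end{equation}
is monotone on that ball.\\

\noindent\textbf{Proof of Corollary \ref{sets}.} If $p(x,Tx)$ has affine dimension at least $k$, so does $p(x,Tx\cap Y_j)$ for some $j$. It is therefore enough to fix $j$, to replace $Tx$ by $Tx\cap Y_j$, and to work on one of countably many coordinate balls on which the constants are uniform.

The operator (\ref{lift}) then has bounded range. Applying Theorem \ref{main} to a maximal extension with bounded range, we get a convex $g$ such that $\partial g(x)$ contains a translate of $p(x,Tx)$ for every $x$ in the ball. We conclude by A-1. The last assertion is the case $k=1$, because $p(x,\cdot)$ is injective. \hfill$\square$\\

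\noindent\textbf{Proof of Theorem \ref{metric}.} We identify tangent and cotangent vectors by the metric. The functions $c(\cdot,y)$ are uniformly Lipschitz and uniformly semiconvex. The initial velocity of any minimizing geodesic from $x$ to $y$, parametrized on $[0,1]$, belongs to $\partial_xc(x,y)$; see \cite{M2} and \cite[Chapter 10]{Vi}. All the constants below depend only on $X$.

{\it Step 1: gluing the local potentials.} Choose finitely many charts onto neighbourhoods of the closed ball $\bar B_2\subset\R^n$, such that the balls $B_1$ cover $X$. In the $i$-th chart, consider the operator (\ref{lift}) on $B_2$. Theorem \ref{main} yields a convex $g_i$, with $g_i(0)=0$ and a uniform Lipschitz bound, and an everywhere defined monotone $S_i$. The sum of (\ref{lift}) and $S_i$ is contained in $\partial g_i$.

Let $\chi_i\ge0$ be a smooth cutoff supported in $B_2$ and equal to $1$ on $B_{3/2}$, and set $\Phi=\sum\chi_ig_i$. Each term is bounded, Lipschitz and semiconvex on $X$ with uniform constants. The same is true of $\Phi$, and of $\Phi-g_i$ on the ball $B_{3/2}$ of the $i$-th chart.

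On the corresponding ball $B_1$ we have $\partial\Phi=\partial g_i+\partial(\Phi-g_i)$. It follows that $\partial\Phi(x)$ contains a translate of the set of velocities in assertion 2). Moreover, by (\ref{chart}), if $x,x'\in B_1$, $y\in Tx$ and $y'\in Tx'$, there are $q\in\partial\Phi(x)$ and $q'\in\partial\Phi(x')$ with
\begin{equation}\label{local}
\delta(x,y;x',y')\le\langle q-q',x-x'\rangle+C_1d^2(x,x').
\end{equation}

{\it Step 2: a small multiple of $\Phi$ is $c$-convex.} Let $\phi=\varepsilon\Phi$. For $q\in\partial\Phi(x)$, put $z=\exp_x(\varepsilon q)$ and
\[
F(x')=\phi(x')-\phi(x)-c(x',z)+c(x,z).
\]
Choose $r>0$ so small that any two points at distance at most $r$ lie in a common ball $B_1$. In such a chart, the gradient of $d^2(\cdot,z)/2$ at $x$ is $-\varepsilon q$. If $r$ and $\varepsilon$ are small, its Hessian on the segment $[x,x']$ is as close as we wish to the matrix of the metric at $x$. We can thus fix $r$ so that, for all small $\varepsilon$ and $d(x,x')\le r$,
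\begin{equation}\label{near}
F(x')\ge\varepsilon\big[\Phi(x')-\Phi(x)-\langle q,x'-x\rangle\big]+\tfrac14d^2(x,x').
\end{equation}
By semiconvexity, the bracket is at least $-C_2d^2(x,x')$. For $d(x,x')\ge r$, we simply have $F(x')\ge\frac12d^2(x,x')-C_3\varepsilon$. Hence, for $\varepsilon$ small,
\begin{equation}\label{far}
F(x')\ge\tfrac18d^2(x,x')\qquad\hbox{for all }x'\in X.
\end{equation}
Thus $z\in\partial_c\phi(x)$. Since every point has a $c$-subgradient, $\phi$ is $c$-convex.

{\it Step 3: the comparison.} Let $y\in Tx$ and $y'\in Tx'$. Suppose first that $d(x,x')\le r$. Take $q,q'$ as in (\ref{local}), and let $z,z'$ be the corresponding points. Adding (\ref{near}) to the same inequality with $x$ and $x'$ exchanged, we get
\[
\delta(x,z;x',z')\ge\varepsilon\langle q-q',x-x'\rangle+\tfrac12d^2(x,x')\ge\varepsilon\,\delta(x,y;x',y'),
\]
provided $\varepsilon C_1\le1/2$.

If $d(x,x')\ge r$, take any subgradients $q,q'$. By (\ref{far}), $\delta(x,z;x',z')\ge r^2/4$, while $\delta(x,y;x',y')\le{\rm diam}(X)^2$. Both assertions therefore hold with $\lambda=1/\varepsilon$, for a small enough $\varepsilon$. \hfill$\square$\\

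\noindent\textbf{Proof of Corollary \ref{plans}.} 1) Optimal plans have $c$-monotone supports, so (a) implies (b). By Gigli's theorem A-2, (b) implies (c).

Assume (c), and let a plan be concentrated on a $c$-monotone set. The closure of this set is compact and $c$-monotone. By Corollary \ref{sets}, its fibre over $\mu$-almost every point is a singleton. The plan is therefore concentrated on a Borel graph.

2) Set $Tx=\partial_2^cH(x,x)$, which is nonempty by compactness. If $y\in Tx$ and $y'\in Tx'$, then
\[
0\ge H(x,x')+H(x',x)\ge c(x',y)-c(x,y)+c(x,y')-c(x',y'),
\]
so $T$ is $c$-monotone. Let $\phi$ be given by Theorem \ref{metric}. By A-1, it is differentiable outside countably many DC hypersurfaces.

At a point $x$ of differentiability, there is exactly one minimizing velocity $w$ from $x$ to a point of $Tx$. The ordinary subdifferential of the $c$-convex function $H(x,\cdot)$ at $x$ is the convex hull of these velocities. Hence $\nabla_2H(x,x)=w$ and $Tx=\{\exp_xw\}$. \hfill$\square$

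\section{The factor $n$ cannot be improved}

Let $B$ be the open unit ball of $\R^n$. The case $n=1$ being obvious, we assume $n\ge2$. For a $C^1$ function $f$, write
\[
R_f(x,x')=f(x')-f(x)-Df(x)(x'-x).
\]
We say that a field $V$ {\it controls} $f$ if
\begin{equation}\label{control}
|R_f(x,x')|+|R_f(x',x)|\le\langle V(x)-V(x'),x-x'\rangle\qquad\hbox{for all }x,x'.
\end{equation}
The first assertion below, together with Lemma \ref{sum}, proves 3) in Theorem \ref{main}. The second will be used in Section 6.

\begin{proposition}\label{example}
For $0<\varepsilon\le1/4$, there is a continuous monotone field $V:\R^n\to\bar B$ with the following properties.
\begin{enumerate}
\item Every convex $g$ with $D^2g\ge e(V)$ has Lipschitz constant at least $n-\varepsilon$.
\item $V$ controls a function $f\in C_c^\infty(B)$ with $|f|,|\nabla f|\le1$ and the following property. If $g$ is $\Lambda$-Lipschitz on $2B$, and both $g+f$ and $g-f$ are convex there, then $\Lambda\ge n/4$.
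\end{enumerate}
\end{proposition}

We first construct a field of constant divergence whose symmetric gradient is nearly of rank one. We use the familiar device of raising an energy by localized plane waves. Let $\lambda_1\ge\lambda_2\ge\dots$ denote the eigenvalues of a symmetric matrix.

\begin{lemma}\label{waves}
For every $\varepsilon>0$, there is $u\in C_c^\infty(B;\R^n)$ with $\dv u=0$ such that $W=I+e(u)$ is positive definite and $\int_B\lambda_1(W)^2\ge(n^2-\varepsilon)|B|$.
\end{lemma}
\textbf{Proof.} Let $\mathcal U$ be the set of divergence-free $u\in C_c^\infty(B;\R^n)$ with $W=I+e(u)>0$. Put $J(u)=\int_B\tr W^2$. Since $\tr W=n$, we have $J\le n^2|B|$ on $\mathcal U$. Given $\beta>0$, choose $u\in\mathcal U$ with $J(u)>\sup_{\mathcal U}J-\beta^3/8$. We claim that the open set $O=\{x\in B;\ \lambda_2(W(x))>\beta\}$ has measure at most $\beta$.

Suppose not. At a point of $O$, let $\Pi$ be the projection onto the span of two orthonormal eigenvectors belonging to $\lambda_1$ and $\lambda_2$. Then $W-\beta\Pi>0$ near that point. By Vitali's theorem, we can therefore find finitely many disjoint closed balls $B_k\subset O$, orthonormal pairs $\nu_k,\tau_k$, and cutoffs $0\le\chi_k\le1$ supported in $B_k$, such that
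\[
W>\beta(\nu_k\otimes\nu_k+\tau_k\otimes\tau_k)\ \hbox{ on }B_k,\qquad\sum_k\int\chi_k^2\ge\beta/2 .
\]
The field
\[
w=\beta N^{-2}\sum_k(\tau_k\partial_{\nu_k}-\nu_k\partial_{\tau_k})\big(\chi_k\sin(N\nu_k\cdot x)\big)
\]
is divergence-free. On $B_k$, it satisfies
\[
e(w)=-\tfrac\beta2\chi_k\sin(N\nu_k\cdot x)\,(\nu_k\otimes\tau_k+\tau_k\otimes\nu_k)+O(1/N).
\]
Thus $u+w\in\mathcal U$ for large $N$. By the Riemann--Lebesgue lemma,
\[
\lim_{N\to\infty}J(u+w)=J(u)+\frac{\beta^2}4\sum_k\int\chi_k^2\ge J(u)+\frac{\beta^3}8 ,
\]
contrary to the choice of $u$. This proves the claim.

Outside $O$ we have $\lambda_1(W)\ge n-(n-1)\beta$, so it suffices to take $\beta$ small. \hfill$\square$\\

\noindent\textbf{Proof of Proposition \ref{example}.} Take $u$ and $W$ from Lemma \ref{waves}. Set $V(x)=x+u(x)$ on $\bar B$ and $V(x)=x/|x|$ elsewhere. This field is Lipschitz with $e(V)\ge0$, hence monotone. For a unit vector $\omega$ and $R>1$, we have $\langle V(x)-\omega,x-R\omega\rangle\ge0$. Letting $R\to\infty$ gives $\langle V(x),\omega\rangle\le1$, so $|V|\le1$.

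If $g$ is smooth and $\Lambda$-Lipschitz near $\bar B$, then $\int_B\tr(e(u)D^2g)=0$, because $u$ is divergence-free and compactly supported. Therefore
\begin{equation}\label{flux}
\int_B\tr(WD^2g)=\int_B\Delta g\le n|B|\Lambda .
\end{equation}
If $g$ is convex and $\Lambda$-Lipschitz with $D^2g\ge e(V)$, apply (\ref{flux}) to its mollifications and pass to the limit. This gives $n|B|\Lambda\ge\int_B\tr W^2\ge(n^2-\varepsilon)|B|$, which proves 1).

For 2), fill most of $B$ with finitely many small disjoint closed balls $B_k$. At the centre of $B_k$, let $e_k$ be a unit eigenvector of $W$ for $\lambda_1$, and let $l_k=\lambda_1/2$. We can choose the balls, and cutoffs $0\le\chi_k\le1$ supported in them, so that
\[
W>l_k\,e_k\otimes e_k\ \hbox{ on }B_k,\qquad
\sum_kl_k\int\chi_k\langle We_k,e_k\rangle\ge\tfrac12(n^2-2\varepsilon)|B| .
\]
Let $f=N^{-2}\sum_kl_k\chi_k\sin(Ne_k\cdot x)$. On $B_k$,
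\[
D^2f=-l_k\chi_k\sin(Ne_k\cdot x)\,e_k\otimes e_k+O(1/N).
\]
The mean of $|\sin|$ is $2/\pi$, and $(n^2-2\varepsilon)/\pi>n^2/4$. For $N$ large we therefore have $|f|,|\nabla f|\le1$ and
\begin{equation}\label{f}
-W\le D^2f\le W,\qquad\int_B|\tr(WD^2f)|\ge n^2|B|/4 .
\end{equation}

With $\xi=x'-x$, Taylor's formula shows that the left-hand side of (\ref{control}) is at most $\int_0^1|\langle D^2f(x+t\xi)\xi,\xi\rangle|\,dt$. By (\ref{f}), this is at most $\langle V(x')-V(x),\xi\rangle$. So $V$ controls $f$.

Finally, suppose that $g\pm f$ are convex on $2B$. Their mollifications satisfy $\tr(WD^2g_\eta)\ge|\tr(WD^2f_\eta)|$ on $B$. Letting $\eta\to0$ and using (\ref{flux}) and (\ref{f}), we get $\Lambda\ge n/4$. \hfill$\square$

\section{Monotone operators in infinite dimensions}

We now prove Theorem \ref{banach}. That 1) implies 2) is Corollary \ref{sets} for the scalar product.

Let $E$ be separable and infinite dimensional, and write $E=Z\oplus\R$. The multiplicity set of our operator will be the graph of a function on $Z$. We say that $f$ is {\it $\Lambda$-DC} on a ball $U$ if there is a $\Lambda$-Lipschitz function $g$ on $U$ such that $g+f$ and $g-f$ are convex.

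\begin{lemma}\label{nowhere}
There is a $C^1$ function $f:Z\to\R$, with bounded derivative, that is controlled in the sense of (\ref{control}) by a bounded field $v:Z\to Z^*$, and that is not $\Lambda$-DC on any ball, for any $\Lambda$.
\end{lemma}
\textbf{Proof.} Let $\mathcal F$ be the space of bounded $C^1$ functions on $Z$ that have a bounded derivative and are controlled by some bounded field. Equip it with the norm
\[
\|f\|=\|f\|_\infty+\|Df\|_\infty+\inf\{\|v\|_\infty;\ v\hbox{ controls }f\}.
\]
Absolutely convergent series converge in $\mathcal F$, since controlling fields can be added. Hence $\mathcal F$ is a Banach space.

For a ball $U$ and a number $\Lambda$, let $\mathcal F_{U,\Lambda}$ be the set of $f\in\mathcal F$ that are $\Lambda$-DC on $U$. This set is convex and symmetric. It is also closed, because the $\Lambda$-Lipschitz functions on $U$ that vanish at its centre form a compact set for pointwise convergence.

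We show that $\mathcal F_{U,\Lambda}$ has empty interior. Otherwise it would contain a ball centred at $0$. There would then be a constant $C$ such that every $f\in\mathcal F$ is $C\|f\|$-DC on $U$.

By Dvoretzky's theorem, $Z$ has for every $n$ a subspace that is $2$-isomorphic to $\ell_2^n$. By the Kadec--Snobar theorem, this subspace is the range of a projection of norm at most $\sqrt n$ (see \cite{AK} for both results). We thus have linear maps $L:\ell_2^n\to Z$ and $Q:Z\to\ell_2^n$ with
\[
QL=I,\qquad\|L\|\le1,\qquad\|Q\|\le2\sqrt n .
\]
Let $z_0$ be the centre of $U$, and let $0<r\le1$ be less than half its radius. With $f$ and $V$ from Proposition \ref{example}, set
\[
\tilde f(z)=r\,f\big(Q(z-z_0)/r\big),\qquad\tilde v(z)=Q^*V\big(Q(z-z_0)/r\big).
\]
Then $\tilde v$ controls $\tilde f$, and $\|\tilde f\|\le5\sqrt n$. On the other hand, $f(x)=\tilde f(z_0+rLx)/r$. So $f$ would be $5C\sqrt n$-DC on $2B$. Proposition \ref{example} then gives $5C\sqrt n\ge n/4$, which is false for large $n$.

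It remains to apply Baire's theorem to the sets $\mathcal F_{U,\Lambda}$, with $\Lambda$ an integer and $U$ in a countable base of balls. \hfill$\square$\\

\noindent\textbf{End of the proof of Theorem \ref{banach}.} With $f$ and $v$ as in Lemma \ref{nowhere}, define
\[
T(z,t)=\big\{\big(v(z)-s\,Df(z),\,s\big);\ s\in{\rm Sign}(t-f(z))\big\},
\]
where ${\rm Sign}$ is the subdifferential of the absolute value. This operator has domain $E$ and bounded range, and its multiplicity set is the graph of $f$.

To check that it is monotone, take two points of its graph, with parameters $(z,t,s)$ and $(z',t',s')$. Put $\tau=t-f(z)$ and $\tau'=t'-f(z')$. The pairing of their differences equals
\[
\langle v(z)-v(z'),z-z'\rangle-sR_f(z,z')-s'R_f(z',z)+(s-s')(\tau-\tau').
\]
This is nonnegative by (\ref{control}) and the monotonicity of ${\rm Sign}$.

Suppose now that the graph of $f$ is covered by countably many DC hypersurfaces. By A-1, there is a continuous convex function $\Psi$ on $E$ that has several subgradients at every point $\gamma(z)=(z,f(z))$. We first show that, for most $z$, they differ only in the direction transverse to the graph.

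For $d\in Z$, put $d_z=(d,Df(z)d)$. The set
\[
A_{d,k}=\big\{z;\ \Psi'(\gamma(z);d_z)+\Psi'(\gamma(z);-d_z)\ge1/k\big\}
\]
is closed, because the directional derivative $\Psi'$ is jointly upper semicontinuous. It has empty interior, because the locally Lipschitz function $\Psi\circ\gamma$ is differentiable almost everywhere along each line of direction $d$.

Let $d$ range over a countable dense set and $k$ over the positive integers. For $z$ in a residual subset of $Z$, all the subgradients of $\Psi$ at $\gamma(z)$ then agree on the hyperplane $\{d_z;\ d\in Z\}$. At such a point they must differ on the vector $(0,1)$. The residual set is therefore covered by the closed sets
\[
Z_{\alpha,\beta}=\{z;\ \alpha\hbox{ and }\beta\hbox{ are subgradients of }\Psi(z,\cdot)\hbox{ at }f(z)\},
\]
where $\alpha<\beta$ are rational. By Baire's theorem, one of them contains a ball $U$. On $U$, the functions
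\[
\Psi_s(z)=\min_t\big(\Psi(z,t)-st\big)=\Psi(\gamma(z))-sf(z),\qquad s=\alpha,\beta,
\]
are convex and locally Lipschitz, and $(\beta-\alpha)f=\Psi_\alpha-\Psi_\beta$. Taking $g=(\Psi_\alpha+\Psi_\beta)/(\beta-\alpha)$, we see that $f$ is $\Lambda$-DC on a smaller ball, for some $\Lambda$. This contradicts Lemma \ref{nowhere}. \hfill$\square$

\end{document}
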